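# A Sharp Redundancy Threshold for the Chaotic Behavior of the CBC Mode of Operation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cipher Block Chaining (CBC) is a standard way to encrypt a long message with an $N$-bit block cipher. Abidi et al. proved that it is chaotic in Devaney's sense when all messages are allowed and a certain graph is strongly connected. We remove this hypothesis, correct their entropy and expansivity statements, and then determine how much structure the messages may have before chaos is lost. For almost every cipher, CBC is chaotic on all plaintext languages of memory $r$ whose redundancy is below $(N-15)/(r+1)$ bits per block. For every cipher, chaos fails on some such language of redundancy at most $(N+\log_2N+6)/(r+1)$. If the language is fixed first, with $k$ states and entropy $h>0$, chaos holds for all but a fraction $O(N(N+\log_2k)^4h^{-4}2^{-N})$ of the ciphers.

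## I. Introduction

Once its key is fixed, a block cipher is a permutation of the $N$-bit words. A mode of operation extends it to longer messages. In the CBC mode, each plaintext block is added to the previous ciphertext block and then enciphered.

Abidi et al. modeled this mode as a dynamical system in a series of articles summarized in [1]. Their main theorem [2] gives Devaney's chaos when a graph attached to the cipher is strongly connected. They also obtain mixing and sensitivity with constant $N$, and state that the system is not expansive and has infinite entropy. A Lyapunov exponent is considered in [3].

These theorems allow every sequence of blocks as a message, whereas actual plaintexts obey encodings and formats. The restriction matters. The case studies of [2] in effect use only blocks of weight one, and chaos already fails there for a small Caesar cipher. This article makes three contributions.

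1. With unrestricted messages, CBC is conjugate to a full shift for every cipher. This elementary fact gives the exact entropy and the optimal sensitivity (Proposition 1).
2. On languages of memory $r$, the least redundancy that can destroy chaos is $(N+O(\log N))/(r+1)$ for almost every cipher, uniformly in $r$. No cipher does better (Theorem 1).
3. For a language chosen independently of the cipher, a very small positive entropy is enough (Theorem 2).

To our knowledge, Theorems 1 and 2 are new. Berthé et al. [4, Sec. 5] characterize the transitivity of finite group extensions of shifts of finite type, and our Proposition 2 is a criterion of that known kind. The difficulty is to decide when such a criterion holds. Theorem 2 is related to Dixon's theorem [5], and to the fact that a fixed non-cyclic subgroup of a free group acts transitively under most large permutation representations [6, Thm. A.1]. Here, however, one random permutation is interleaved with prescribed translations, and the words may have length exponential in $N$.

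Section II fixes the definitions. Section III gives the model and the criterion for chaos. Section IV establishes the threshold, Section V treats languages of low entropy, and Section VI concludes.

## II. Basic Recalls

We write $\mathcal B=\{0,1\}^N$ and $q=2^N$. The sum of blocks is the XOR, and logarithms are in base 2.

### A. Devaney's chaos

Let $f$ be a continuous self-map of a metric space $(\mathcal X,d)$, and let $U,V$ range over nonempty open sets.

**Definition 1.** The map $f$ is:

- *transitive* if, for all $U,V$, some $f^n(U)$ with $n>0$ meets $V$, and *mixing* if this holds for all large $n$;
- *exact* if every $U$ satisfies $f^n(U)=\mathcal X$ for some $n>0$;
- *regular* if its periodic points are dense;
- *sensitive with constant $\delta$* if every neighborhood of every $X$ contains an $X'$ with $d(f^nX,f^nX')>\delta$ for some $n>0$;
- *$\varepsilon$-expansive* if all $X\ne X'$ satisfy $d(f^nX,f^nX')\ge\varepsilon$ for some $n\ge0$;
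- *chaotic* [7] if it is transitive, regular, and sensitive with a positive constant.

Exactness implies mixing. On an infinite space, transitivity and regularity imply sensitivity [8].

### B. The CBC mode

A *cipher* is a permutation $E$ of $\mathcal B$, with inverse $D$. From an initialization vector $c_0$ and a message $(m_i)_{i\ge0}$, CBC computes $c_{i+1}=E(c_i+m_i)$. For a block $a$ and a word $w=w_1\cdots w_n$ over $\mathcal B$, we put
$$g_a(x)=E(x+a),\qquad g_w=g_{w_n}\circ\cdots\circ g_{w_1}.$$

### C. Plaintext languages

**Definition 2.** An *automaton* $\mathcal A$ is a finite strongly connected directed graph, with at least one edge, whose edges are labeled by blocks. Edges leaving the same vertex have distinct labels. Its *language* $Y$ is the set of label sequences of its infinite paths.

The automaton has *memory $r$* if its vertices are words of length $r$ and its edges are words $a_0\cdots a_r$, going from $a_0\cdots a_{r-1}$ to $a_1\cdots a_r$ with label $a_r$.

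These languages are the irreducible sofic shifts, and those of memory $r$ are the irreducible $r$-step shifts of finite type [9]. An automaton is *aperiodic* if its cycle lengths have gcd 1.

Let $Y_n$ be the set of words of length $n$ occurring in $Y$. The *entropy* and the *redundancy* of $Y$ are
$$h(Y)=\lim_n\tfrac1n\log|Y_n|=\inf_n\tfrac1n\log|Y_n|,\qquad \rho(Y)=N-h(Y).$$
There is a stationary process with values in $Y$ and entropy rate $h(Y)$, given by the Parry measure [9].

## III. Chaotic Behavior of CBC on a Language

### A. Modeling

Let $\sigma$ delete the first block of a message. Following [1], we consider
$$G_E(x,m)=(g_{m_0}(x),\sigma m),$$
$$d\big((x,m),(x',m')\big)=|x+x'|+\frac9N\sum_{i\ge0}\frac{|m_i+m_i'|}{10^{i+1}},$$
where $|\cdot|$ is the Hamming weight. The phase space is now $\mathcal X_Y=\mathcal B\times Y$. The model of [1] is the case $Y=\mathcal B^{\mathbb N}$.

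### B. The unrestricted case

The following coding is the usual one for permutive maps [10].

**Proposition 1.** *Let $Y=\mathcal B^{\mathbb N}$. For every cipher, $G_E$ is conjugate to the full shift on $q$ symbols. It is chaotic, exact and 1-expansive, and its topological entropy is $N$ bits. It is sensitive with constant $\delta$ if and only if $\delta<N+1$.*

*Proof.* The map $(x,m)\mapsto(c_0,c_1,\dots)$, with $c_0=x$, is continuous and carries $G_E$ to $\sigma$. It has a continuous inverse, given by $m_i=c_i+D(c_{i+1})$. Chaos, exactness and the entropy are thus inherited from the full shift.

Distinct points differ in some $c_n$ with $n\ge0$, so their $n$-th iterates are at distance at least 1.

Finally, the diameter of the space is $N+1$, and each point is at this distance from its bitwise complement. By exactness, every neighborhood of $X$ contains an $X'$ such that $G_E^nX'$ is the complement of $G_E^nX$ for some $n>0$. ∎

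Two statements of [1] must therefore be corrected. The argument for infinite entropy treats distinct messages as $(n,1)$-separated, which they need not be. The example against expansivity omits the time $n=0$, which the definition in [1] allows, and only shows that $G_E$ is not injective.

### C. A criterion for chaos

**Definition 3.** A *trap* for $(\mathcal A,E)$ is a family of sets $S(v,i)\subset\mathcal B$, indexed by vertices $v$ and times $i\in\mathbb Z$. The sets have a common size $s$ with $1\le s\le q/2$, and
$$g_a(S(v,i))=S(v',i+1)\quad\text{for every edge } v\xrightarrow{a}v'.$$

**Proposition 2.** *If $h(Y)>0$ and there is no trap, then $G_E$ is chaotic on $\mathcal X_Y$. If $\mathcal A$ is also aperiodic, then $G_E$ is exact, mixing, and sensitive with constant $N$.*

*Proof.* Let $\mathcal P$ be the graph with an edge $(x,v)\to(g_a(x),v')$ for each block $x$ and each edge $v\xrightarrow{a}v'$.

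Fix a vertex of $\mathcal P$, and let $S(v)$ be the set of $x$ such that $(x,v)$ can be reached from it. Along each edge, $g_aS(v)\subset S(v')$. Since $\mathcal A$ is strongly connected, all these sets have the same size and the inclusions are equalities. If the sets were proper, they or their complements would form a trap. Hence $\mathcal P$ is strongly connected.

Suppose that $\mathcal A$ is aperiodic and that $\mathcal P$ has period $p>1$. Let $S(v,i)$ be the set of $x$ such that $(x,v)$ lies in the cyclic class $i \bmod p$. For each $v$ these $p$ sets partition $\mathcal B$, so $g_aS(v,i)=S(v',i+1)$. Any two vertices of $\mathcal A$ are joined by paths of all large lengths, so every set has size $q/p$. This is a trap. Thus $\mathcal P$ is aperiodic whenever $\mathcal A$ is.

The shift on infinite paths of a strongly connected graph is transitive and regular, and it is exact if the graph is aperiodic. These properties pass to $G_E$, which is the factor obtained by keeping the first block $x$ and the labels of a path in $\mathcal P$. As $Y$ is infinite, $G_E$ is chaotic.

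In the exact case, any neighborhood of $X$ contains a point whose $n$-th iterate differs from $G_E^nX$ in every state bit and in the message. The distance is then larger than $N$. ∎

## IV. Quantitative Measures: the Redundancy Threshold

In this section $N\ge64$.

**Definition 4.** The *threshold* $\rho_r(E)$ is the least redundancy of a language of memory $r$ on which $G_E$ is not chaotic.

**Theorem 1.** *For all but a fraction $2^{-17N}$ of the ciphers, and for all $r\ge0$ simultaneously,*
$$\frac{N-15}{r+1}\ \le\ \rho_r(E)\ \le\ \frac{N+\log\min(r+1,N)+6}{r+1}.$$
*The upper bound holds for every cipher. Below the lower bound there is no trap, so all the conclusions of Proposition 2 apply.*

The theorem follows from Propositions 4 and 5 below.

### A. A bound for each cipher

For $S\subset\mathcal B$, let $\ell(S)$ be the dimension of the linear space $\{t:S+t=S\}$. This space also plays a central role in the study of invariant attacks [11]. We have $\ell(S)\le N-1$ when $S$ is nonempty and proper.

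The next lemma erases one block and recovers it from both sides, an idea related to erasure entropy [12].

**Lemma 1.** *Let $Y$ have memory $r$ and a trap. Let $(m_i)_{i\in\mathbb Z}$ be its stationary process of maximal entropy, and put $T_i=S(m_{i-r}\cdots m_{i-1},i)$. Then, for every $i$,*
$$(r+1)\rho(Y)\ge N-\mathbb E\,\ell(T_i).$$

*Proof.* We have $T_{i+1}=g_{m_i}T_i$. The $r$ blocks before $m_i$ determine $T_i$. The $r$ blocks after $m_i$ determine $T_{i+r+1}$, and hence also
$$T_{i+1}=g_{m_{i+1}\cdots m_{i+r}}^{-1}T_{i+r+1}.$$
Given these $2r$ blocks, the equation $T_i+m_i=D(T_{i+1})$ leaves at most $2^{\ell(T_i)}$ values for $m_i$. With $H$ the Shannon entropy, stationarity and the chain rule give
$$\begin{aligned}(r+1)h(Y)&\le H(m_i\cdots m_{i+r}\mid m_{i-r}\cdots m_{i-1})\\&\le H(m_{i+1}\cdots m_{i+r})+\mathbb E\,\ell(T_i)\le rN+\mathbb E\,\ell(T_i).\end{aligned}$$
This is the claim. ∎

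Let $\lambda(E)$ be the largest correlation of a linear approximation of $E$:
$$\lambda(E)=\max_{\xi,\zeta\ne0}\Big|\frac1q\sum_x(-1)^{\xi\cdot x+\zeta\cdot E(x)}\Big|.$$
Invariant sets are known to force biased linear approximations in many cases [13]. We use the same principle.

**Proposition 3.** *For every cipher, $(r+1)\rho_r(E)\ge\max\{1,\ \log(1/\lambda(E))\}$.*

*Proof.* Parseval's identity gives $\lambda(E)\ge q^{-1/2}$, so languages of zero entropy satisfy the bound. By Proposition 2, it remains to consider a language with a trap. Lemma 1 gives the bound 1 at once.

Let $f$ and $f'$ be the indicators of $T_0+m_0$ and $T_1$, minus their common mean. Then $f=f'\circ E$. Their Fourier transforms vanish at 0 and are supported on subspaces of dimensions $N-\ell(T_0)$ and $N-\ell(T_1)$. By Cauchy–Schwarz,
$$\|f\|_2^2=\langle f,f'\circ E\rangle\le\lambda(E)\|\hat f\|_1\|\hat f'\|_1\le\lambda(E)\,2^{N-(\ell(T_0)+\ell(T_1))/2}\|f\|_2^2.$$
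We conclude by averaging Lemma 1 over $i=0,1$. ∎

### B. Typical ciphers

Proposition 3 cannot give more than $N/2$. To reach $N-15$, we show that large values of $\ell(T_i)$ are far apart in time.

**Lemma 2.** *With probability at least $1-q^{-17}$, a uniformly random cipher satisfies*
$$\min\{\ell(S),\ell(g_wS)\}<9+3\log j$$
*for all nonempty proper sets $S$ and all words $w$ of length $j$, $1\le j\le N$.*

*Proof.* Fix $j$, and put $e_j=\lceil9+3\log j\rceil$ and $M=2^{e_j}$. Then $M\ge512j^3$ and $e_j\le\min(10j,N/2)$.

After taking complements if necessary, a violation consists of a word $w$ and sets $S,S'$ of size $s\le q/2$ with $g_wS=S'$. Each of the two sets is a union of cosets of some subspace of size $M$. Thus $M$ divides $s$. Put
$$\Lambda=\frac sM\log\frac qs.$$
This function of $s$ is concave. Its values at $s=M$ and $s=q/2$ show that $\Lambda\ge\log(q/M)\ge N/2$.

*Counting.* There are $q^j\le2^{2j\Lambda}$ words. For each of $S$ and $S'$, the number of choices is at most
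$$q^{e_j}\binom{q/M}{s/M}\le q^{e_j}(4q/s)^{s/M}\le2^{(2e_j+3)\Lambda}.$$
There are therefore at most $2^{48j\Lambda}$ triples $(w,S,S')$.

*Probability.* Fix a triple and put $t=\lfloor s/(4j^2)\rfloor\ge128js/M$. Evaluate $g_w$ at $t$ points of $S$ in turn, revealing values of $E$ only when needed. At most $tj<s$ values are revealed. Each starting point $x$ can thus be chosen so that $E(x+w_1)$ is still unknown.

A new value is uniform on at least $q-tj$ blocks. For an evaluation to end in $S'$, one of two things must happen. Either one of its first $j-1$ values is new and leads to an input already used, or all its values are new and the last lies in $S'$. Given the past, this has probability at most
$$\frac{(j-1)tj+s}{q-tj}\le\frac{s+tj^2}{q}\le\frac{5s}{4q}\le\Big(\frac sq\Big)^{2/3}.$$
Hence $\Pr[g_wS=S']\le(s/q)^{2t/3}\le2^{-85j\Lambda}$.

For given $j$ and $s$, a violation thus has probability at most $2^{-37j\Lambda}\le q^{-18j}$. The sum over $s\le q/2$ and $j\ge1$ is at most $q^{-17}$. ∎

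**Proposition 4.** *If $E$ satisfies the conclusion of Lemma 2, every language of memory $r$ with a trap has $(r+1)\rho(Y)\ge N-15$.*

*Proof.* Sort $\ell(T_0),\dots,\ell(T_N)$ as $\ell_0\ge\dots\ge\ell_N$. For $i\ge1$, among the times of the $i+1$ largest values, two are at distance at most $N/i$. Lemma 2 gives $\ell_i\le9+3\log(N/i)$. Since $\ell_0\le N$,
$$\sum_{i=0}^N\ell(T_i)\le10N+3\log\frac{N^N}{N!}\le(10+3\log e)N<15(N+1).$$
We conclude by averaging Lemma 1 over $i=0,\dots,N$. ∎

### C. Languages on which chaos fails

**Proposition 5.** *For every cipher and every $r\ge0$, we have $(r+1)\rho_r(E)\le N+\log\nu+6$, where $\nu=\min(r+1,N)$.*

*Proof.* For $r=0$, take a language with a single message. Its redundancy is $N$, and a finite system is not sensitive.

For $r\ge1$ we construct a finite set of words $W$. Let $Y$ be the language of memory $r$ whose vertices and edges are the subwords of lengths $r$ and $r+1$ of concatenations of words of $W$. This automaton is strongly connected, and $W^{\mathbb N}\subset Y$.

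*Case $r=1$.* Choose $c_0,\dots,c_3$ uniformly and independently, and put $w_i=c_i+D(c_{i+1})$, with indices modulo 4. Any two $w_i$ coincide with probability $1/q$, so all four are distinct with probability at least $1/4$. Assign each block independently and uniformly to one of four classes $A_0,\dots,A_3$. With probability at least $2^{-10}$, we have $w_i\in A_i$ for all $i$.

Hence, for some classes and some $c_0,c_2$, the set
$$W=\{w\in A_0A_1:g_w(c_0)=c_2\}\cdot\{w\in A_2A_3:g_w(c_2)=c_0\}$$
has at least $2^{-10}q^2$ elements. This gives $2\rho(Y)\le N+5$.

A message of $Y$ that starts in $A_0$ belongs to $W^{\mathbb N}$. If it is encrypted from $c_0$, the state is $c_0$ whenever the next block lies in $A_0$. Thus $G_E$ is not transitive.

*Case $r\ge2$: construction.* Let $b\ge1$ be minimal with $q^b\ge2r$. Choose $\lfloor q^b/(2r)\rfloor<q$ words of the form $a0^{b-1}$ with $a\ne0$, and call them *markers*. Two occurrences of markers cannot overlap. The proportion $\theta$ of markers among words of length $b$ satisfies $1/(4r)\le\theta\le1/(2r)$.

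Let $W$ consist of the words $w$ that begin with a marker, contain no other marker, satisfy $g_w(0)=0$, and have a length $n$ with
$$(1-1/N)(r+1)<n\le r+2-b.\tag{1}$$
There are $\lceil(r+1)/N\rceil-b+1\ge(r+1)/(2\nu)$ such lengths, and all exceed $2b$. Both facts are immediate for $b=1$. For $b\ge2$ they follow from $r>q^{b-1}/2\ge2N(b-1)$.

*Failure of transitivity.* In a concatenation of words of $W$, markers occur exactly at the beginnings of the words. By (1), every subword of length $r+1$ contains a marker.

Let $m\in Y$ begin with a marker. Then $m_0\cdots m_r$ begins with some $w\in W$. If $w$ has length less than $r+2-b$, this window also shows a marker just after $w$. Otherwise, the marker contained in $m_1\cdots m_{r+1}$ can only start just after $w$. By induction, $m\in W^{\mathbb N}$.

If $m$ is encrypted from 0, the state is therefore 0 at every marker. So the open set "state 0, message beginning with a marker" never reaches the open set "nonzero state, message beginning with a marker".

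*Redundancy.* In the equation $g_w(0)=0$, any $n-1$ letters determine the remaining one. There are thus $q^{n-1}$ solutions of length $n$, and any $n-1$ letters of a random solution are independent and uniform. The proportion of solutions in $W$ is at least $\theta-r\theta^2\ge1/(8r)$. Summing over the lengths, and writing $n(w)$ for the length of $w$,
$$\sum_{w\in W}q^{-n(w)}\ge\frac{r+1}{2\nu}\cdot\frac1{8rq}\ge\frac1{16\nu q}.$$

Concatenations of words of $W$ are uniquely decodable. The $j$-th power of $\sum_W2^{-h(Y)n(w)}$ is therefore at most
$$\sum_{n\le j(r+1)}|Y_n|2^{-h(Y)n}=2^{o(j)}.$$
Consequently
$$1\ge\sum_{w\in W}2^{-h(Y)n(w)}\ge\frac{2^{(1-1/N)(r+1)\rho(Y)}}{16\nu q}.$$
Hence $(r+1)\rho(Y)\le\frac N{N-1}(N+\log\nu+4)\le N+\log\nu+6$. ∎

This completes the proof of Theorem 1.

*Remark.* Some ciphers must be excluded from the lower bound. Let $E$ be the identity and $r\ge2$. In the construction, replace $1/N$ by $1/3$ in (1), and replace $g_w(0)=0$ by the condition that the first bits of the letters sum to 0. The first state bit is then the same at all markers, and the same count gives $\sum_Wq^{-n(w)}\ge1/96$. Together with Proposition 3, this yields $1\le(r+1)\rho_r(\mathrm{id})\le10$.

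## V. Topological Mixing at Low Entropy

The languages of Proposition 5 are built from the cipher. We now fix the language first.

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $\mathcal A$ have $k$ vertices and entropy $h>0$. The fraction of ciphers admitting a trap is at most*
$$C\,\frac{N}{2^N}\Big(\frac{N+\log k}{h}\Big)^4.$$
*For all other ciphers, $G_E$ is chaotic on $\mathcal X_Y$. It is also exact and mixing if $\mathcal A$ is aperiodic.*

For example, the bound tends to 0 when $(N+\log k)/h\le2^{N/5}$. The entropy may thus be exponentially small in $N$, and the number of states doubly exponential.

### A. Reduction to a permutation group

Call a path *ambiguous* if another path has the same length and the same endpoints. A path containing an ambiguous subpath is ambiguous.

**Lemma 3.** *Let $z=N+\log k$ and $n=\lceil16z/h\rceil$. Some path of length $n$ is a concatenation of three ambiguous paths.*

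*Proof.* Suppose not. From a path of length $n$, repeatedly cut off the shortest ambiguous prefix. At most two cuts occur, so the path consists of unambiguous pieces separated by at most two edges. It is determined by its endpoints, these edges, and their positions. As there are at most $kq$ edges,
$$2^{16z}\le2^{hn}\le k^2(1+nkq)^2\le4n^2k^4q^2.$$

Since $h>0$, some vertex has two outgoing edges. Each begins a closed path of length at most $k$, so $h\ge1/k$. Also $h\le z$, whence $n\le17zk$. The logarithm of the right-hand side is then at most $7+8z<16z$, a contradiction. ∎

Let $(p,p')$, $(u,u')$ and $(w,w')$ be the labels of these three paths and of their alternatives. Move the common prefix of $u,u'$ to the ends of $p,p'$. Then $u$ and $u'$ begin with distinct letters $a$ and $a'$. Define
$$\gamma=g_{p'}g_p^{-1},\qquad\varphi=g_u^{-1}g_{w'}^{-1}g_wg_u,\qquad\psi=g_u^{-1}g_{w'}^{-1}g_wg_{u'}.$$
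If there is a trap, and $v$ is the vertex where $u$ starts, then all three permutations preserve $S(v,0)$. Since $n\le17z/h$, Theorem 2 is a consequence of the next lemma.

### B. Transitivity of the group

**Lemma 4.** *For a uniformly random cipher, $\Gamma=\langle\gamma,\varphi,\psi\rangle$ is transitive on $\mathcal B$ with probability $1-O(Nn^4/q)$.*

We grow trees until they meet, as in diameter estimates for random regular graphs [14]. Along the way we count accidental collisions, as in the analysis of CBC-MAC [15].

*Proof.* We may assume $Nn^4\le cq$ for a small absolute constant $c$, since the claim is otherwise trivial.

*Step 1: normal form.* Delete the common prefix of $p,p'$ and the common suffix of $w,w'$, which changes none of the three permutations. Cancel the adjacent $E$ and $D$ in the middle of $g_{w'}^{-1}g_w$. Put $\alpha=\gamma\varphi$ and $\beta=\gamma\psi$.

Evaluating $\alpha$, $\beta$ or $\gamma$ at $x$ takes at most $2n$ calls to $E$ or $D$, separated by fixed translations. These calls have three properties:

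- The first calls are respectively $E(x+a)$, $E(x+a')$ and $D(x)$.
- The last call is to $E$.
- Two consecutive calls in opposite directions are separated by a nonzero translation. It is the sum of the last letters of $w,w'$ or of the first letters of $p,p'$.

*Step 2: tasks.* View $E$ as a random matching between $q$ input *ports* and $q$ output ports. A call reveals the partner of a port, which we call its *answer*.

A *task* is the evaluation of $\alpha$, $\beta$ or $\gamma$ at a given point. Its *entry* is the port of its first call. We keep a set of *marked* ports, containing all revealed ports. The entries of pending tasks will be distinct, marked and unrevealed.

When a task is run, each answer determines the port of the next call. The last answer determines instead the entries of two new tasks, namely $\alpha$ and $\beta$ at the point reached. By Step 1, the answer and the one or two ports that it determines are distinct.

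- If none of them is already marked, we mark them and continue. After the last call, the two new tasks become pending.
- Otherwise the task *fails*. We mark the answer, and discard the pending task, if any, whose entry is that answer.

Each answer is uniform among the unrevealed ports of its side, and the ports tested are fixed translates of it. While at most $\mu\le q/2$ ports are marked, a call thus fails with conditional probability at most $3\mu/(q-\mu)\le6\mu/q$. A task fails with conditional probability at most $12n\mu/q$, and it marks at most $4n+1$ ports.

*Step 3: searches.* A *search from $x$* starts with the three tasks at $x$, whose entries must be unmarked and are then marked. It runs its pending tasks one at a time, giving priority to those of type $\beta$. At most two of its pending tasks are then not of type $\alpha$. All its tasks start in the orbit $\Gamma x$.

After $j$ tasks, of which $f$ failed, at least $3+j-3f$ tasks are pending. We say that the search *collapses*, and stop it, if $f\ge1+j/4$. Otherwise more than $j/4$ tasks are pending.

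Suppose that each of the first $j$ tasks fails with conditional probability at most $\varepsilon\le2^{-8}$. A collapse at step $j$ then has probability at most
$$2^j\varepsilon^{\lceil1+j/4\rceil}\le2^{8-j}\varepsilon^2.\tag{2}$$

Put $J=64N$, $R=\lceil\sqrt{q/N}\,\rceil$ and $L=4JR\le512\sqrt{Nq}$. We run one search of $4L$ tasks, followed by $J$ searches of at most $R$ tasks, keeping all marks. At most $30nL$ ports are marked in total. For small enough $c$, this is at most $q/2$, and every task fails with conditional probability at most
$$\eta=360n^2L/q\le2^{-8}.$$

*Step 4: the first search.* Fix $y\in\mathcal B$ and search from it. During the first $j$ tasks, at most $6nj$ ports are marked. By (2), a collapse has probability at most
$$\sum_{j\ge1}2^{8-j}(72n^2j/q)^2=O(n^4/q^2).$$

Otherwise, at least $L-1$ tasks of type $\alpha$ remain pending. Call their entries *targets*. Each target is an input port $y'+a$ with $y'\in\Gamma y$. Targets are marked, so each later task reveals at most one of them. Since $JR=L/4$, at least $L/2$ targets stay unrevealed throughout.

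*Step 5: meeting the targets.* Choose $x_1,\dots,x_J$ uniformly, independently of each other and of $E$, and search from each in turn.

In a task of type $\alpha$ or $\beta$ at a point $x$, the last call of the factor $g_u^{-1}$ returns the input port $\varphi(x)+a$ or $\psi(x)+a$. If this port is a target, then $x\in\Gamma y$, and hence $x_i\in\Gamma y$. We then stop the search and call it *successful*. Given the past, each such task produces a success with probability at least $(1-\eta)L/(2q)\ge L/(4q)$.

A search is unsuccessful only in one of three cases:

- An initial entry is already marked. This has probability at most $\eta$.
- It collapses. By (2), this has probability at most $2^8\eta^2\le2^{-8}$.
- It runs $R-1$ tasks of types $\alpha,\beta$ without success. As $R\ge2$ and $RL\ge256q$, this has probability at most $e^{-(R-1)L/(4q)}\le e^{-32}$.

Each search therefore succeeds with conditional probability at least $7/8$. By Hoeffding's inequality and Step 4, more than $3J/4$ of the $x_i$ lie in $\Gamma y$, except with probability $e^{-J/32}+O(n^4/q^2)$.

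On the other hand, given any $E$ with $|\Gamma y|\le q/2$, this event has probability at most $e^{-J/8}$. Since $J=64N$,
$$\Pr\big[|\Gamma y|\le q/2\big]=O(n^4/q^2).$$
Summing over $y$, we find that with probability $1-O(n^4/q)$ every orbit has more than $q/2$ points. There is then only one orbit. ∎

### C. Two limiting examples

The factor $2^{-N}$ in Theorem 2 cannot be improved. Take $Y=\{a,b\}^{\mathbb N}$ with $a\ne b$. Each of the $q/2$ pairs $P=\{x,x+a+b\}$ satisfies $P+a=P+b$. It is therefore preserved by both $g_a$ and $g_b$ with probability $2/(q(q-1))$. Two given pairs are both preserved with probability $O(q^{-4})$. By Bonferroni's inequality, chaos fails with probability at least $1/q-O(q^{-2})$.

Some dependence on $k$ is also necessary. Let $N\ge2$, let $n$ be even, and consider the words of length $n$ whose only zero block is the first one. By the pigeonhole principle, they contain a set $W$ of size at least $(q-1)^{n-1}/(q!)^{q!}$ on which $g_w$ is independent of $w$, for every cipher.

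This permutation is even, since translations are even and $E$ occurs $n$ times. It is therefore not a $q$-cycle. In the language of memory $n-1$ generated by $W$, the states seen at zero blocks all lie in one of its cycles. No cipher is chaotic on this language, although its redundancy is below $2/q$ for large $n$.

## VI. Conclusion

With unrestricted messages, all ciphers give conjugate CBC systems, so topological invariants cannot tell them apart. Restricted plaintexts do separate them. For memory $r\ge2$, the identity loses chaos at redundancy $\Theta(1/r)$. A typical cipher keeps it up to $(N+O(\log N))/(r+1)$, which is optimal. On a language fixed in advance, chaos persists for almost every cipher down to exponentially small entropy.

The statements about typical ciphers concern uniformly random permutations, and they are not security proofs. For a specific cipher such as AES, the lower bound available here is Proposition 3. It remains open to exhibit an efficiently computable cipher attaining the threshold, to decide whether the logarithmic term in Theorem 1 is needed, and to lower the exponent 4 in Theorem 2.
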